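\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cX}{{\cal X}}
\newcommand{\dfz}{\stackrel{\Delta}{=}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\vspace*{4pt}\noindent\textsc{#1}}
\newcommand{\pf}[1]{\vspace*{2pt}\noindent\emph{Proof:} #1\hfill~$\bullet$\vspace*{4pt}}

\begin{document}

\title{Fundamental Limits for Unlabeled Detection: \\ A Short Proof using Dominant Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A detector that receives independent, non-identically distributed samples in an unknown order sees only their type. Marano and Willett found the best tradeoff between the two error exponents of such a detector, by a proof that rests on the G\"artner-Ellis theorem and on the duality theory of essentially smooth convex functions. Is that machinery needed on a finite alphabet? We show that it is not. The moment generating function of the type is a sum of polynomially many terms, and the type that contributes the largest term already has the probability that the converse requires. This observation yields a complete proof in about one page, with no change of measure, no law of large numbers, and no appeal to any theorem on large deviations or convex duality. A few more lines extend the converse from a fixed closed acceptance region to arbitrary sequences of regions.
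\end{abstract}

\begin{IEEEkeywords}
Unlabeled detection, hypothesis testing, error exponents, method of types, largest term.
\end{IEEEkeywords}

\section{Introduction and Motivations}
\label{sec:intro}

When the reports of many sensors reach a fusion center without the identities of their senders, all that the center can do is count how often each symbol occurs. Nothing is lost if the sensors are statistically alike. Otherwise the identities carry part of the information, and one wants to know how much remains in the counts.

To fix ideas, take $n$ one-bit sensors that behave as fair coins under the null hypothesis. Under the alternative, half of them report a one with probability $0.9$ and the others with probability $0.1$. With labels the decision is easy. Without labels, the fraction of ones is close to $1/2$ in either case. If $0.1$ is replaced by $0.3$, that fraction moves to $0.6$ under the alternative, and both errors can be made exponentially small. At what rates? The general answer is the main theorem of Marano and Willett~\cite[Th.~2]{MW}, of which we give an elementary proof.

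\subsection{Related Work}

Recovery of signals from unlabeled measurements is studied in~\cite{UHV}, and inference from unlabeled bits in~\cite{Wang}. For error exponents, the work closest to~\cite{MW} is that of Chen and Wang~\cite{CW}. They use the method of types and a generalized Sanov theorem, and they allow arbitrary tests, but their sensors fall into a fixed finite number of homogeneous groups. In~\cite{MW} every sensor may have its own distribution. The tests that achieve the exponents in both papers descend from that of Hoeffding~\cite{Hoeffding}.

The proof in~\cite{MW} imports two results. One is the duality theorem for strictly convex, essentially smooth functions~\cite[Th.~26.5]{Rock}. The other is the G\"artner-Ellis theorem~\cite[Th.~2.3.6]{DZ}. The textbook proof of the latter gets an upper bound by covering, tilts the distribution, applies the upper bound again to show that the tilted law concentrates, and finishes with a convex-analytic lemma on exposed points. Recent treatments proceed through relative entropy~\cite{Yu} or through the same change of measure~\cite{Borovkov}.

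Our argument borrows three known ideas. Comparing the hypotheses one type at a time is Hoeffding's method~\cite{Hoeffding,Csiszar}. Replacing a sum by its largest term is a principle of statistical mechanics, see~\cite{LP}. Finally, a differentiable Legendre transform determines the function from which it comes. Akian, Gaubert and Kolokoltsov~\cite{AGK} base an abstract G\"artner-Ellis theorem on this fact, and trace its use to O'Brien and Vervaat, Puhalskii, and Gulinsky. The companion fact that maximizers converge to the gradient of a differentiable limit is also known; see Berman~\cite{Berman} for this circle of ideas and its link with $\Gamma$-convergence.

\subsection{Contribution}

We show that, on the finite set of types, these ideas replace both imported theorems by a few lines. The whole proof of~\cite[Th.~2]{MW} then uses four facts: there are polynomially many types, Jensen's inequality holds, closed bounded sets in $\R^m$ are compact, and a gradient vanishes at a maximum. The only probabilistic computation is the factorization of a moment generating function. In particular, we never show that any distribution concentrates. The strict convexity and the second derivatives assumed in~\cite{MW} are not needed.

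Section~\ref{sec:lab} recalls the model, and Sec.~\ref{sec:unlab} states the theorem along with two lemmas. Section~\ref{sec:compl} offers two complements, on which the theorem does not depend, and Sec.~\ref{sec:conc} sums up. The complete proof occupies Appendices~\ref{app:lem} and~\ref{app:thm}, while Appendix~\ref{app:compl} deals with the complements.

\section{Classical Setting with Labeled Data}
\label{sec:lab}

Let $\cX$ be an alphabet of $m<\infty$ letters. We write $\cP$ for the set of probability mass functions (PMFs) on $\cX$, $\cP_+$ for the strictly positive ones, and $u$ for the uniform one. Open sets and closures are relative to $\cP$. Logarithms are natural, $-\log 0=\infty$, and $\inf\emptyset=\infty$.

The observations $X_1,X_2,\dots$ are independent, and $X_i$ has PMF $r_i\in\cP_+$, where
\begin{equation}
\cH_0:\ r_i=q_i \ \text{ for all } i, \qquad\qquad \cH_1:\ r_i=p_i \ \text{ for all } i.
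\label{eq:test}
\end{equation}
Probability under $\cH_h$ is denoted by $\P_h$. In any formula carrying the index $h$, the PMFs $r_i$ are those of $\cH_h$.

With labeled data the error exponents are governed by the divergence rates
\[
\bar D(\omega_{1:\infty}\|r_{1:\infty})\dfz\lim_{n\to\infty}\frac1n\sum_{i=1}^n\sum_{x\in\cX}\omega_i(x)\log\frac{\omega_i(x)}{r_i(x)} .
\]
Namely, one minimizes $\bar D(\omega_{1:\infty}\|p_{1:\infty})$ over the sequences of PMFs with $\bar D(\omega_{1:\infty}\|q_{1:\infty})<\alpha$, see~\cite{Blahut}. It is a standing hypothesis of~\cite[Sec.~II]{MW} that these rates exist and are finite. We need it only for the constant sequence $\omega_i=u$, for which it reads as follows.

\head{Standing Assumption} (Finite Divergence Rates).
\emph{For $h=0,1$,
\begin{equation}
C_{h,n}\dfz\sum_{i=1}^n\sum_{x\in\cX}\log\frac1{r_i(x)} \qquad\text{satisfies}\qquad \lim_{n\to\infty}\frac{C_{h,n}}{n}=c_h<\infty .
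\label{eq:standing}
\end{equation}}

\noindent Indeed, $c_h=m\,[\bar D(u\|r_{1:\infty})+\log m]$.

\section{Detection with Unlabeled Data}
\label{sec:unlab}

If $X_1,\dots,X_n$ arrive in an unknown order, the decision is based on their type $T_n$, where $T_n(x)$ is the fraction of indices $i\le n$ with $X_i=x$. It takes values in the set $\cP_n\subset\cP$ of $n$-types, and $|\cP_n|\le(n+1)^m$. A test accepts $\cH_0$ when $T_n$ lies in a region $E\subseteq\cP$.

For $\lambda\in\R^{\cX}$ and $\omega\in\cP$, put $\ip{\lambda}{\omega}=\sum_x\lambda(x)\omega(x)$ and
\begin{align}
\psi_h(\lambda)&\dfz\lim_{n\to\infty}\frac1n\sum_{i=1}^n\log\sum_{x\in\cX}r_i(x)e^{\lambda(x)}, \label{eq:psi}\\
\Psi_h(\omega)&\dfz\sup_{\lambda\in\R^{\cX}}\big\{\ip{\lambda}{\omega}-\psi_h(\lambda)\big\}. \label{eq:Psi}
\end{align}
Adding a constant to all entries of $\lambda$ adds that constant to $\psi_h(\lambda)$, and leaves the expression in braces unchanged. Hence the convention of~\cite{MW}, where one entry of $\lambda$ is fixed at zero, affects neither $\Psi_h$ nor the differentiability of $\psi_h$. We retain only the following part of Assumption~A of~\cite{MW}.

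\head{Assumption A.}
\emph{For $h=0,1$, the average $\bar r=\lim_n\frac1n\sum_{i=1}^n r_i$ exists, and the limit~(\ref{eq:psi}) exists and is differentiable on~$\R^{\cX}$.}

\head{Definition} (Error Exponent~\cite{MW}).
\emph{For $0<\alpha<\infty$,
\begin{equation}
\Omega(\alpha)\dfz\inf_{\omega\in\cP:\ \Psi_0(\omega)<\alpha}\Psi_1(\omega).
\label{eq:Omega}
\end{equation}}

For identically distributed data $\Psi_h$ is a Kullback-Leibler divergence, and the probability of a type is obtained by counting sequences~\cite{Csiszar}. The next two lemmas, in which~(\ref{eq:standing}) and Assumption~A are in force, take the place of that count. Let
\[
f_{h,n}(t)\dfz-\frac1n\log\P_h(T_n=t),\qquad t\in\cP_n .
\]

\head{Lemma 1} (Properties of $\Psi_h$).
\emph{The function $\Psi_h$ is nonnegative, convex and continuous on $\cP$, and $\Psi_h(\bar r)=0$. For $\omega\in\cP_+$ the supremum in~(\ref{eq:Psi}) is attained.}

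\head{Lemma 2} (Probability of a Single Type).
\emph{\begin{itemize}
\item[a)] If $t_n\in\cP_n$ and $t_n\to\omega\in\cP$ along a subsequence, then $\liminf f_{h,n}(t_n)\ge\Psi_h(\omega)$ along that subsequence.
\item[b)] For every $\omega\in\cP_+$ there are types $t_n\in\cP_n$ with $t_n\to\omega$ and $f_{h,n}(t_n)\to\Psi_h(\omega)$.
\end{itemize}}

\pf{Both lemmas are established in Appendix~\ref{app:lem}.}

The types in part b) are explicit. If $\lambda^\ast$ attains the supremum that defines $\Psi_h(\omega)$, then $t_n$ is a maximizer of $\P_h(T_n=t)\,e^{n\ip{\lambda^\ast}{t}}$ over $t\in\cP_n$. We call these the \emph{dominant types} for $\omega$ under $\cH_h$. We can now state the theorem of Marano and Willett.

\head{Theorem} (Unlabeled Detection~\cite[Th.~2]{MW}).
\emph{Let~(\ref{eq:standing}) and Assumption~A hold, and fix $0<\alpha<\infty$.
\begin{itemize}
\item[a)] If $E\subseteq\cP$ is closed, then
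\begin{equation}
\liminf_{n\to\infty}-\frac1n\log\P_0(T_n\notin E)\ge\alpha
\quad\Rightarrow\quad
\limsup_{n\to\infty}-\frac1n\log\P_1(T_n\in E)\le\Omega(\alpha).
\label{eq:conv}
\end{equation}
\item[b)] The region $E^\ast=\{\omega\in\cP:\Psi_0(\omega)\le\alpha\}$ satisfies
\begin{subequations}
\begin{align}
\liminf_{n\to\infty}-\frac1n\log\P_0(T_n\notin E^\ast)&\ge\alpha, \label{eq:ach0}\\
\lim_{n\to\infty}-\frac1n\log\P_1(T_n\in E^\ast)&=\Omega(\alpha). \label{eq:ach1}
\end{align}
\end{subequations}
\end{itemize}}

\pf{Deferred to Appendix~\ref{app:thm}.}

The mechanism is simple. If $\Psi_0(\omega)<\alpha$, the dominant types for $\omega$ under $\cH_0$ are too probable to be rejected. The test must therefore accept a neighborhood of $\omega$. That neighborhood contains the dominant types under $\cH_1$, which alone produce a type~II error with exponent $\Psi_1(\omega)$. In the other direction, no region is more than $(n+1)^m$ times as probable as its most probable type.

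\section{Arbitrary Tests and the Role of the Assumptions}
\label{sec:compl}

\subsection{Regions that Depend on $n$}

The converse~(\ref{eq:conv}) concerns one closed region used for all $n$, whereas the regions of a likelihood ratio test on types change with $n$. Since Lemma~2 deals with individual types, this restriction is easily removed. For finitely many groups of sensors, converses for arbitrary tests appear in~\cite{CW}.

\head{Proposition 1} (Converse for Arbitrary Regions).
\emph{Under the hypotheses of the theorem, (\ref{eq:conv}) remains true when $E$ is replaced by any sequence of sets $E_n\subseteq\cP$.}

\pf{Deferred to Appendix~\ref{app:compl}.}

\subsection{The Standing Assumption}

The standing assumption cannot simply be deleted, either here or in~\cite{MW}. Let $\cX=\{0,1\}$ and $p_i=q_i$, with $q_i(1)=1/2$ for even $i$ and $q_i(1)=1/(i+1)$ for odd $i$. For $\lambda=(0,\theta)$ we find $\psi_0(\lambda)=\frac12\log\frac{1+e^\theta}{2}$. This is smooth and strictly convex in $\theta$, and its derivative lies in $(0,1/2)$ and equals $\bar q(1)=1/4$ at the origin. However, $\Psi_0(\omega)=\infty$ when $\omega(1)>1/2$. Thus $T_n\notin E^\ast$ whenever $X_1$ and all the even-indexed observations equal one, an event of probability $2^{-1-\lfloor n/2\rfloor}$. Inequality~(\ref{eq:ach0}) therefore fails for $\alpha>\frac12\log2$.

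In this example the gradient misses part of $\cP_+$. Assumption~A of~\cite{MW} can also be read as requiring that it cover $\cP_+$, and with that reading the standing assumption becomes unnecessary.

\head{Proposition 2} (An Alternative Hypothesis).
\emph{The theorem remains true if~(\ref{eq:standing}) is replaced by the condition that the range of $\nabla\psi_h$ contains $\cP_+$ for $h=0,1$.}

\pf{Deferred to Appendix~\ref{app:compl}.}

\section{Conclusions}
\label{sec:conc}

The error exponents of unlabeled detection follow from the method of types even when all sensors have different distributions. The usual count of sequences is then unavailable, but the largest term of the moment generating function supplies a type of the right probability, and the first-order condition at a maximum locates it. Finiteness of the alphabet is essential to this argument, which says nothing about the continuous case raised in~\cite{MW}.

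\appendices
\numberwithin{equation}{section}

\section{Proof of Lemmas 1 and 2}
\label{app:lem}

We fix the hypothesis, drop the index $h$, and write $g_\omega(\lambda)=\ip{\lambda}{\omega}-\psi(\lambda)$, so that $\Psi(\omega)=\sup_\lambda g_\omega(\lambda)$.

\subsection{Properties of $\Psi$}

As a supremum of affine functions of $\omega$, one of which is $g_\omega(0)=0$, the function $\Psi$ is nonnegative, convex and lower semicontinuous. Jensen's inequality in~(\ref{eq:psi}) gives $\psi(\lambda)\ge\ip{\lambda}{\bar r}$, whence $\Psi(\bar r)=0$.

Since $g_\omega$ is unchanged by adding a constant to $\lambda$, the supremum may be taken over the closed set $\Lambda=\{\lambda:\max_x\lambda(x)=0\}$. For $\lambda\in\Lambda$, keep in the inner sum of~(\ref{eq:psi}) only one letter at which $\lambda$ vanishes. By~(\ref{eq:standing}) this gives $\psi(\lambda)\ge-c$, that is,
\begin{equation}
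g_\omega(\lambda)\le c-\sum_{x\in\cX}\omega(x)\,|\lambda(x)|,\qquad\lambda\in\Lambda .
\label{eq:coer}
\end{equation}
If $\omega\in\cP_+$, the right side tends to $-\infty$ as $\|\lambda\|\to\infty$, so the continuous function $g_\omega$ attains its supremum.

Inequality~(\ref{eq:coer}) also shows that $\Psi\le c$ on $\cP$. Fix $\omega\in\cP$ and $0<s<1$. Every $\omega'\in\cP$ close enough to $\omega$ satisfies $\omega'\ge(1-s)\omega$ entrywise, and hence equals $(1-s)\omega+s\nu$ for some $\nu\in\cP$. Convexity yields $\Psi(\omega')\le\Psi(\omega)+sc$. Thus $\Psi$ is also upper semicontinuous, and Lemma~1 is proved.

\subsection{Probability of a Single Type}

By independence, for every $\lambda$,
\[
\sum_{t\in\cP_n}e^{n[\ip{\lambda}{t}-f_n(t)]}=\E\,e^{\lambda(X_1)+\dots+\lambda(X_n)}=\prod_{i=1}^n\sum_{x\in\cX}r_i(x)e^{\lambda(x)} .
\]
The sum on the left lies between its largest term and $(n+1)^m$ times that term. Therefore
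\begin{equation}
\lim_{n\to\infty}\ \max_{t\in\cP_n}\big\{\ip{\lambda}{t}-f_n(t)\big\}=\psi(\lambda).
\label{eq:max}
\end{equation}

For part a), fix $\lambda$. By~(\ref{eq:max}), $f_n(t_n)\ge\ip{\lambda}{t_n}-\psi(\lambda)-o(1)$, so $\liminf f_n(t_n)\ge g_\omega(\lambda)$ along the subsequence. Now take the supremum over $\lambda$.

For part b), let $\lambda^\ast$ maximize $g_\omega$, as Lemma~1 permits, and let $t_n$ attain the maximum in~(\ref{eq:max}) for $\lambda=\lambda^\ast$. Then
\begin{equation}
f_n(t_n)=\ip{\lambda^\ast}{t_n}-\psi(\lambda^\ast)+o(1).
\label{eq:dom}
\end{equation}
Suppose that $t_n\to\nu$ along a subsequence. Along it $f_n(t_n)\to g_\nu(\lambda^\ast)$, so part a) gives $g_\nu(\lambda^\ast)\ge\Psi(\nu)$. Thus $\lambda^\ast$ maximizes both $g_\nu$ and $g_\omega$ over $\R^{\cX}$. Both gradients vanish at $\lambda^\ast$, which means that
\[
\nu=\nabla\psi(\lambda^\ast)=\omega .
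\]
As $\cP$ is compact, the whole sequence $t_n$ converges to $\omega$, and~(\ref{eq:dom}) gives $f_n(t_n)\to g_\omega(\lambda^\ast)=\Psi(\omega)$. Lemma~2 is proved.

\section{Proof of the Theorem}
\label{app:thm}

Let $U=\{\omega\in\cP_+:\Psi_0(\omega)<\alpha\}$. Since $\Psi_0$ is continuous and vanishes at $\bar q$, the set $U$ is open and nonempty, and $E^\ast$ is closed. If $\omega\in E^\ast$ and $\nu\in U$, then $(1-s)\omega+s\nu\in U$ for $0<s\le1$ by convexity, so $U$ is dense in $E^\ast$. The set over which the infimum~(\ref{eq:Omega}) is taken lies between $U$ and $E^\ast$. Continuity of $\Psi_1$ now gives
\begin{equation}
\inf_{U}\Psi_1=\Omega(\alpha)=\inf_{E^\ast}\Psi_1 .
\label{eq:inf}
\end{equation}

\emph{Part a).} Assume the premise of~(\ref{eq:conv}). Let $\omega\in U$, and take types $t_n\to\omega$ with $f_{0,n}(t_n)\to\Psi_0(\omega)<\alpha$ from Lemma~2b). Whenever $t_n\notin E$ we have $-\frac1n\log\P_0(T_n\notin E)\le f_{0,n}(t_n)$, and by the premise this can happen only finitely often. Since $E$ is closed, $\omega\in E$. Hence $U\subseteq E$.

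Again let $\omega\in U$, and now take types $\tau_n\to\omega$ with $f_{1,n}(\tau_n)\to\Psi_1(\omega)$. Since $U$ is open, $\tau_n\in U\subseteq E$ for all large $n$, and therefore
\[
\limsup_{n\to\infty}-\frac1n\log\P_1(T_n\in E)\le\lim_{n\to\infty}f_{1,n}(\tau_n)=\Psi_1(\omega).
\]
Taking the infimum over $\omega\in U$ and using~(\ref{eq:inf}) proves~(\ref{eq:conv}).

\emph{Part b).} For every $B\subseteq\cP$ and $h=0,1$,
\begin{equation}
\liminf_{n\to\infty}-\frac1n\log\P_h(T_n\in B)\ge\inf_{{\rm cl}(B)}\Psi_h .
\label{eq:upper}
\end{equation}
To see this, we may suppose that the left side is finite, and restrict $n$ to a subsequence that realizes it and on which $B\cap\cP_n\ne\emptyset$. If $t_n$ is a most probable $n$-type in $B$, then $\P_h(T_n\in B)\le(n+1)^me^{-nf_{h,n}(t_n)}$. A further subsequence of $t_n$ converges to a point of the closure ${\rm cl}(B)$, and Lemma~2a) gives~(\ref{eq:upper}).

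Take $h=0$ and $B=\cP\setminus E^\ast$. By continuity $\Psi_0\ge\alpha$ on ${\rm cl}(B)$, and~(\ref{eq:ach0}) follows. Next take $h=1$ and $B=E^\ast$. By~(\ref{eq:inf}), the lower limit of the sequence in~(\ref{eq:ach1}) is at least $\Omega(\alpha)$. Its upper limit is at most $\Omega(\alpha)$ by part a), which applies because $E^\ast$ is closed and satisfies~(\ref{eq:ach0}). The theorem is proved.

\section{Proof of Propositions 1 and 2}
\label{app:compl}

\subsection{Converse for Arbitrary Regions}

Fix $\omega\in U$, and let $t_n$ and $\tau_n$ be as in part a) of Appendix~\ref{app:thm}. As there, the premise forces $t_n\in E_n$ for all large $n$. Fix $0<\epsilon<1$ and set $k=\lfloor(1-\epsilon)n\rfloor$. Since $t_n-\frac kn\tau_k\to\epsilon\omega$ and $\omega\in\cP_+$, for large $n$ the entries of $nt_n-k\tau_k$ are nonnegative integers with sum $n-k$. Choose a word $(y_{k+1},\dots,y_n)$ having these letter counts. Appending it to any word of length $k$ and type $\tau_k$ produces a word of type $t_n$, so
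\[
\P_1(T_n\in E_n)\ge\P_1(T_k=\tau_k)\prod_{i=k+1}^np_i(y_i)\ge\exp\big\{-kf_{1,k}(\tau_k)-(C_{1,n}-C_{1,k})\big\}.
\]
By~(\ref{eq:standing}), $\limsup_n-\frac1n\log\P_1(T_n\in E_n)\le(1-\epsilon)\Psi_1(\omega)+\epsilon c_1$. Let $\epsilon\to0$ and take the infimum over $\omega\in U$.

\subsection{The Alternative Hypothesis}

In the proof of the theorem, (\ref{eq:standing}) served only to obtain attainment and upper semicontinuity in Lemma~1. Everything else is unchanged if $\Psi$ is a continuous map into $[0,\infty]$. Attainment is now immediate: $g_\omega$ is concave, and for $\omega\in\cP_+$ it has a stationary point by hypothesis. In particular, $\Psi$ is finite on $\cP_+$.

It remains to prove upper semicontinuity at a point $\omega$ with $\Psi(\omega)<\infty$. Let $S$ be the support of $\omega$, let $\delta_y$ be the unit mass at the letter $y$, and put
\[
\eta=\tfrac12\min_{x\in S}\omega(x),\qquad \nu_y=(1-\eta)\delta_y+\eta u\in\cP_+,\qquad K=\max_{y\in\cX}\Psi(\nu_y)<\infty .
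\]
Given $\lambda\in\Lambda$, choose $y$ with $\lambda(y)=0$, and set $L=-\min_{x\in S}\lambda(x)$ and $\mu(x)=\max\{\lambda(x),-L\}$. Both $e^{\mu(X_i)}$ and $e^{\lambda(X_i)-\mu(X_i)}$ are nondecreasing functions of $\lambda(X_i)$, so their covariance is nonnegative (Chebyshev's sum inequality). This gives $\psi(\lambda)\ge\psi(\mu)+\psi(\lambda-\mu)$. Since $\lambda-\mu$ vanishes on $S$, (\ref{eq:Psi}) gives $\psi(\lambda-\mu)\ge-\Psi(\omega)$. It also gives $\psi(\mu)\ge\ip{\mu}{\nu_y}-K\ge-\eta L-K\ge\frac12\ip{\lambda}{\omega}-K$. We thus have the first of the two bounds
\[
\psi(\lambda)\ge\tfrac12\ip{\lambda}{\omega}-\Psi(\omega)-K,\qquad\quad \psi(\lambda)\ge\ip{\lambda}{\omega}-\Psi(\omega),
\]
and the second is again~(\ref{eq:Psi}). Combine them with weights $2s$ and $1-2s$, where $0<s<1/2$. For every $\omega'\in\cP$ with $\omega'\ge(1-s)\omega$, the fact that $\lambda\le0$ then yields
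\[
g_{\omega'}(\lambda)\le(1-s)\ip{\lambda}{\omega}-\psi(\lambda)\le\Psi(\omega)+2sK .
\]
Hence $\Psi(\omega')\le\Psi(\omega)+2sK$ in a neighborhood of $\omega$, as required.

\end{document}
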